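# Sharp error bounds for Markovian Langevin models of activated surface diffusion

Claude

*Autonomous unpublished manuscript*

## Abstract

Helium spin-echo data are usually interpreted with a white-noise Langevin equation, although real substrates have memory. From simulations of one surface, Wilkinson and Ellis concluded that this costs only a few percent once an energy exchange rate is matched. We bound the error on every surface. If the frequency-dependent friction lies within hyperbolic distance $d$ of a constant, then the dephasing rates, the diffusion coefficient and the whole scattering line shape lie within a factor $e^{d}$ of their Markovian values. This holds for any periodic potential, dimension, temperature and damping, and the underlying inequality is optimal for each bath. A second bound treats spectra with a high-frequency cutoff and depends on the potential only through its largest curvature. For model baths with the cutoff of copper, it guarantees errors of a few percent at any barrier height. Finally, we prove that the energy exchange rate does not fix the hopping rate in general. At equal exchange rates, both exponential memory and cubic friction can change the hopping rate by an arbitrarily large factor.

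## Introduction

An adatom vibrates in one site for a long time before it hops to another. Helium spin-echo resolves this motion, and the data are converted into physical parameters by fitting a Langevin equation with white noise and linear friction [2]. Wilkinson and Ellis [1] tested this practice by simulating Na on Cu(001) at 300 K with exponential memory, with cubic friction and with an explicit lattice. The hopping rates agreed to a few percent when the decay time $\phi$ of the energy autocorrelation function was matched. They concluded that, at low friction, the potential and $\phi^{-1}$ determine the hopping rate and jump distribution.

Existing theory gives no general guarantee of this kind. Turnover theory includes memory and multiple hops [3,4], but is a high-barrier approximation without an error bound. Netz [5] relates barrier crossing to energy relaxation through a truncated cumulant expansion. Among rigorous results, Pavliotis, Stoltz and Vaes [6] obtain the white-noise limit of the diffusion coefficient at fixed potential and temperature. Lang and Lu [7] bound the effect of changing the memory kernel, but for strongly convex potentials, which have no barriers. Bounds for Gaussian quantum baths [8,9] control absolute errors that grow with the observation time. Closest to our method, Chak et al. [10] differentiate asymptotic variances with respect to a memoryless friction, and Ye, Wang and Zhang [11] compare them at two constant damping rates.

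Activated rates are exponentially small, so a useful bound must control the relative error uniformly in the barrier height. We prove two such bounds, which to our knowledge are the first for memory friction in general potentials. We then show that the criterion proposed in [1] cannot replace them.

## Definitions & models

We use mass-weighted coordinates $x\in\mathbb R^N$ and write $T$ for $k_BT$. The potential $U$ is smooth and periodic, and may describe several interacting adatoms. The generalized Langevin equation, started in equilibrium, is

$$\ddot x=-\nabla U-\int_0^t\gamma(t-t')\dot x(t')\,dt'+R(t),\qquad \langle R_i(t)R_j(t')\rangle=T\gamma(|t-t'|)\delta_{ij},\tag{1}$$

with $R$ Gaussian. The Laplace transform $\hat\gamma(p)$ is analytic with nonnegative real part for $\operatorname{Re}p>0$, and is real for real $p$. We call $Z(p)=p+\hat\gamma(p)$ the impedance. The Markovian model, labelled M, has $\hat\gamma=\eta$. Exponential memory has $\hat\gamma=\eta/(1+p\tau)$.

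Nonlinear friction is described by the Itô equation

$$dv=(-\nabla U-\alpha v+T\nabla_v\alpha)\,dt+\sqrt{2T\alpha}\,dW,\tag{2}$$

with $\alpha(x,v)>0$ smooth and periodic in $x$. The cubic model of [1] has $\alpha=\zeta(|v|^2+2T)$.

The intermediate scattering function (ISF) defines a frequency-resolved dephasing rate $\Gamma(\Delta K,s)$ through

$$\int_0^\infty e^{-st}\big\langle e^{i\Delta K\cdot(x(t)-x(0))}\big\rangle\,dt=\frac1{s+\Gamma(\Delta K,s)},\qquad\operatorname{Re}s>0.\tag{3}$$

The real part of Eq. 3 is the scattering line shape at resolution $\operatorname{Re}s$. The *dephasing rate* $\Gamma(\Delta K)$ is the limit $s\downarrow0$, the inverse area under the ISF. When an exponential tail carries that area, this is the tail rate used in [1] divided by the tail amplitude. The diffusion coefficient $D$ is the limit of $\Gamma/|\Delta K|^2$ as $\Delta K\to0$ and then $s\downarrow0$. If a limit does not exist, our bounds apply to the upper and lower limits separately.

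Two quantities *agree to within $d$* if each is at most $e^d$ times the other.

## Hopping rates

The first result requires no separation of time scales.

**Theorem 1.** *Let $\eta>0$, and suppose that $d$ is finite, where*

$$2\sinh\frac d2=\sup_{\operatorname{Re}p>0}\frac{|\hat\gamma(p)-\eta|}{\sqrt{\eta\operatorname{Re}\hat\gamma(p)}}.\tag{4}$$

*Then, for every $U$, $N$, $T$, $\Delta K$ and $\operatorname{Re}s>0$,*

$$|\Gamma-\Gamma_{\rm M}|\le2\sinh\frac d2\,\sqrt{\operatorname{Re}\Gamma\,\operatorname{Re}\Gamma_{\rm M}}.\tag{5}$$

*For each kernel, this is the smallest constant valid on all surfaces. The dephasing rates, diffusion coefficients and line shapes of the two models agree to within $d$. Eq. 5 and these consequences also hold for Eq. 2, provided $\nabla\alpha$ is bounded and $e^{-d}\le\alpha/\eta\le e^d$.*

The number $d$ is the largest hyperbolic distance between $\hat\gamma$ and $\eta$, and $e^d$ is the standing-wave ratio of circuit theory [12]. The worst case is approached in a harmonic well. Barriers, anharmonicity and chaotic motion therefore cannot amplify the error.

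The bound holds at every $\Delta K$, so it controls the whole jump distribution. For hopping with rates $k_\ell$ over lattice vectors $\ell$, one has $\Gamma=\sum_\ell k_\ell(1-\cos\Delta K\cdot\ell)$ [13]. The total rates are zone averages of $\Gamma$ and so agree to within $d$. Each $k_\ell$ is a Fourier coefficient, with error at most $e^d-1$ times the Markovian total rate.

A phonon cutoff makes $d$ large or infinite, although the adatom barely responds at such frequencies. The next theorem discounts them. We allow the Markovian model a mass $\mu$, so that $Z_{\rm M}=\mu p+\eta$. The idea of absorbing short memory into a mass appears in [14].

Let $\hat\gamma$ be rational and bounded in the right half-plane. This covers finite sums of damped oscillations with an optional white component, and no constant below depends on the number of terms. Choose positive numbers $\kappa$ and $m_*$, and define $\nu$, by

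$$\kappa\ge\sup\|\nabla^2U\|,\qquad m_*\le\min\Big\{\mu,\ \inf_\omega\frac{\operatorname{Im}Z(i\omega)}{\omega}\Big\},\qquad\nu^2=\frac{\kappa+T|\Delta K|^2}{m_*}.$$

Write, in any way, $Z-Z_{\rm M}=\sum_{k=0}^4p^kr_k(p)$ with $r_k$ rational and bounded in the right half-plane. With $\|r\|=\sup_\omega|r(i\omega)|$, put

$$\Sigma=\|r_0\|+\sqrt2\,\nu\|r_1\|+\nu^2\|r_2\|+\sqrt2\,\nu^3\|r_3\|+\nu^4\|r_4\|.$$

Finally, let $\psi$ be the causal noise filter, $|\psi(i\omega)|^2=\operatorname{Re}\hat\gamma(i\omega)$ (see Methods). When $\psi(0)\ne0$, set

$$\tau_c=\sup_\omega\frac{|\psi(i\omega)/\psi(0)-1|}{|\omega|},\qquad\beta=\max\{0,\,1-\sqrt2\,\nu\tau_c\}.$$

**Theorem 2.** *The dephasing rates of the two models agree to within the following amounts.*

*(a) $\ \Sigma\,\ln(\eta/\eta_e)/(\eta-\eta_e)$, if $\operatorname{Re}\hat\gamma\ge\eta_e>0$.*

*(b) $\ 2\Sigma/(\beta\eta)$, if $\hat\gamma(0)=\eta$ and $\beta>0$.*

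*(c) $\ 2(\nu\tau)^2/(1+\beta)$, for exponential memory with $\mu=m_*=1-\eta\tau>0$. Here $\tau_c=\tau$.*

*The same bounds hold for $D$, with $\Delta K=0$ in $\nu$. Using the true mass in the Markovian model adds at most $|\ln\mu|$.*

The barrier height does not appear, and the bounds stay finite as the temperature or the overall coupling tends to zero.

As an example, take a white part $\eta_e$ and a phonon part with spectrum $\eta_p/[1+(\omega/\Omega)^4]$. With $z=p/\Omega$ and $\eta=\eta_e+\eta_p$,

$$\hat\gamma=\eta_e+\eta_p\frac{1+z/\sqrt2}{1+\sqrt2z+z^2}=\eta-\frac{\eta_pz}{\sqrt2}+\frac{\eta_pz^3/\sqrt2}{1+\sqrt2z+z^2}.$$

We may choose $\mu=1-\eta_p/(\sqrt2\Omega)$ and $m_*=1-\eta/\Omega$, which gives $\Sigma=\eta_p(\nu/\Omega)^3$. For $\eta_e=0$, the filter is $\psi=\sqrt\eta/(1+\sqrt2z+z^2)$ and $\tau_c<1.46/\Omega$.

Now insert parameters from [1]: sodium at 300 K, $\Delta K=1.23$ Å⁻¹, $\eta=0.5$ ps⁻¹ and $\Omega=2\pi\times7.4$ THz. Consider any surface whose largest curvature corresponds to the well frequency of 8.8 ps⁻¹. Then $\nu/\Omega<0.21$, and Theorem 2 gives:

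| Noise spectrum | Bound on $\lvert\ln(\Gamma/\Gamma_{\rm M})\rvert$ |
|---|---|
| Lorentzian, $\tau=1/\Omega$ | 0.052 |
| Quartic cutoff | 0.033 |
| Quartic cutoff with a 20% white part | 0.015 |

Using the true mass adds at most 0.011. No parameter has been fitted.

## Energy exchange rates

It remains to ask whether matching $\phi^{-1}$ extends such accuracy to every bath. As in [1], $\phi$ is the time at which the normalized autocorrelation of the adatom's total energy first falls to $1/e$. At weak coupling, both $\Gamma$ and $\phi^{-1}$ scale with the coupling constant. The conclusion of [1] would then require $\Gamma\phi$ to be the same in all models.

**Theorem 3.** *Take a one-dimensional sinusoidal potential with barrier $E_a$ and well frequency $\omega_0$, and put $\Delta K$ at the zone boundary. Let the coupling tend to zero, and then let $T\to0$. For exponential memory, compared with the Markovian model of equal $\eta$ and mass,*

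$$\frac{\Gamma}{\Gamma_{\rm M}}\to I_b=\int_0^\infty e^{-t}\frac{\omega_0\tau t}{\sinh(\omega_0\tau t)}\,dt,\qquad\frac{\phi}{\phi_{\rm M}}\to1+\omega_0^2\tau^2.\tag{6}$$

*For cubic friction, the lower limit of $\Gamma\phi/(\Gamma_{\rm M}\phi_{\rm M})$ at weak coupling is at least $c_0E_a/T$ for all small $T$, with a constant $c_0>0$.*

Eq. 6 also holds on a separable square surface with $\Delta K$ along an axis, since the two coordinates are independent. The rate formula behind the theorem is the energy-diffusion result of Kramers [15] and of Carmeli and Nitzan [16]. We prove it below so that the counterexamples are rigorous.

At equal $\phi^{-1}$, exponential memory thus multiplies the rate by $(1+\omega_0^2\tau^2)I_b$. This factor is $\pi^2/6\approx1.64$ at $\omega_0\tau=1$ and grows as $\pi^2\omega_0\tau/4$. The discrepancy arises because $\phi$ measures dissipation near the bottom of the well, while escape depends on dissipation along the orbit that reaches the barrier.

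For short memory, $I_b=1-(\omega_0\tau)^2/3+\dots$. The exponent in Theorem 2(c) is therefore optimal, and its leading constant is within a factor of three of optimal. In this limit, matching $\phi^{-1}$ gives an error of $2(\omega_0\tau)^2/3$, twice the error made by leaving $\eta$ unchanged.

## Discussion

The Markovian Langevin equation is accurate whenever the bath impedance is close to a Markovian one at the frequencies the potential can generate. Theorems 1 and 2 make this a quantitative guarantee that can be evaluated without computing the dynamics. Theorem 3 does not contradict the simulations of [1], which compare models on one surface at one temperature. It shows that the agreement found there is not a general law.

Some cases remain open. For $\omega_0\tau\gtrsim1$, our bounds are much weaker than the agreement observed in [1]. The pure cubic law is unbounded and falls outside Theorem 1. We also give no bound for the explicit three-dimensional lattice, or for a spectrum that vanishes identically above its cutoff.

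## Methods

### Markovian embedding

Eq. 1 is equivalent to

$$\dot x(t)=v_0(t)-\int_0^t\check Y(t-t')\nabla U(x(t'))\,dt'.\tag{7}$$

Here $\check Y$ has Laplace transform $Y=1/Z$, and $v_0$ is Gaussian with covariance $T\check Y(|t-t'|)$, independent of $x(0)$.

We use a standard embedding (see [6]). Given a real vector $c$ and a real matrix $A$ with $A+A^{\mathsf T}\ge0$, attach a vector $y_i$ to each coordinate and set

$$dx_i=c^{\mathsf T}y_i\,dt,\qquad dy_i=-(c\,\partial_iU+A^{\mathsf T}y_i)\,dt+\sqrt{T(A+A^{\mathsf T})}\,dW_i.\tag{8}$$

This preserves the weight $e^{-\mathcal H/T}$, with $\mathcal H=U+|y|^2/2$. Eliminating $y$ gives Eq. 7 with $Y=c^{\mathsf T}(p+A)^{-1}c$. Time reversal replaces $(c,A)$ by $(-c,A^{\mathsf T})$ and leaves $Y$ unchanged, so the ISF is real.

For rational bounded $\hat\gamma$, spectral factorization gives a real rational $\psi$ with $|\psi(i\omega)|^2=\operatorname{Re}\hat\gamma(i\omega)$, bounded and without zeros in $\operatorname{Re}p>0$. Take a minimal realization $\psi=\sigma_0+\sigma^{\mathsf T}(p+B)^{-1}b$. Choose coordinates in which its observability Gramian is the identity, so that $B+B^{\mathsf T}=2\sigma\sigma^{\mathsf T}$.

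For $z=(i\omega+B)^{-1}b$, this gives $\operatorname{Re}b^{\mathsf T}z=|\sigma^{\mathsf T}z|^2$. Comparing real parts on the imaginary axis then shows that

$$\hat\gamma=\sigma_0^2+(b+2\sigma_0\sigma)^{\mathsf T}(p+B)^{-1}b.$$

Hence Eq. 1 is realized by $c=e_0$, the first basis vector, and

$$A[\hat\gamma]=\begin{pmatrix}\sigma_0^2&(b+2\sigma_0\sigma)^{\mathsf T}\\-b&B\end{pmatrix}.\tag{9}$$

The symmetric part of this matrix is the outer product of $(\sigma_0,\sigma)$ with itself.

### Operator inequalities

If $-P$ generates a contraction semigroup on a Hilbert space, then

$$\|r(P)\|\le\sup_\omega|r(i\omega)|,\qquad\|Pg\|^2\le2\|g\|\,\|P^2g\|.\tag{10}$$

The first is von Neumann's inequality [17], for rational $r$ bounded in the right half-plane. The second is Kato's [18], for $g$ in the domain of $P^2$.

Smooth compactly supported functions form a core for the generators below and for their adjoints. This follows from the usual cutoff argument [19], with cutoffs that are functions of $\mathcal H$.

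No simulations were performed.

# Supplemental Information

## 1. Exact identities for the dephasing rate

Let $f=e^{i\Delta K\cdot x}$. We work with functions having the same Bloch periodicity as $f$. The inner product is the equilibrium average over one cell, antilinear in its first argument. Spatial indices are suppressed.

Add a drift $-\epsilon\nabla\mathcal H$ and independent noise $\sqrt{2\epsilon T}\,dW$ to all variables in Eq. 8. Paths converge on bounded time intervals as $\epsilon\to0$, so $\Gamma$ converges for $\operatorname{Re}s>0$. The regularized generator $L$ has the form

$$q(w,u)=-\langle w,Lu\rangle=T\langle\nabla w,Q\nabla u\rangle,\qquad Q=\begin{pmatrix}0&c^{\mathsf T}\\-c&A\end{pmatrix}+\epsilon.$$

Adding $s\langle w,u\rangle$ makes this form bounded and coercive on the weighted Sobolev space $H^1$. The solutions of

$$(s-L)u=(s+\Gamma)f,\qquad(\bar s-L^\dagger)u^*=(\bar s+\bar\Gamma)f\tag{11}$$

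therefore lie in $H^1$ and depend smoothly on $Q$. Eq. 3 gives $\langle f,u\rangle=\langle u^*,f\rangle=1$, so $\|u\|,\|u^*\|\ge1$. Pairing Eq. 11 with $f$, $u$ and $u^*$ gives

$$\Gamma=q(f,u),\qquad\operatorname{Re}q(u,u)\le\operatorname{Re}\Gamma,\qquad\operatorname{Re}q(u^*,u^*)\le\operatorname{Re}\Gamma.\tag{12}$$

For two models on the same space, labelled 1 and 0, we have $s\langle u_0^*,u_1\rangle+q_j(u_0^*,u_1)=s+\Gamma_j$ for $j=0,1$. Subtracting gives

$$\Gamma_1-\Gamma_0=(q_1-q_0)(u_0^*,u_1).\tag{13}$$

Define

$$h=\sqrt T\nabla_xu,\qquad\xi=\sqrt T\nabla_yu,\qquad g=c^{\mathsf T}\xi,\qquad P=s+\epsilon-L.$$

As in hypocoercivity theory [20], we differentiate Eq. 11 using $\nabla Lu=L\nabla u-(\nabla^2\mathcal H)Q\nabla u$. This yields

$$(P+A)\xi=c\,h,\tag{14}$$

$$Ph=(s+\Gamma)\sqrt T\,\nabla f-(\nabla^2U)g+\epsilon(1-\nabla^2U)h.\tag{15}$$

These first hold as distributions. All terms not involving $P$ are square integrable, so the core property places $h$ and $\xi$ in the domain of $P$. In particular, $g=Y(P)h$.

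Starred quantities obey the same equations with $(c,A,P,s,\Gamma)$ replaced by $(-c,A^{\mathsf T},P^\dagger,\bar s,\bar\Gamma)$. Thus $g^*=-c^{\mathsf T}\xi^*=Y(P^\dagger)h^*$.

## 2. Proof of Theorem 1

**Rational kernels.** Use Eq. 9 and write $\xi=(g,\xi')$. The lower rows of Eq. 14 give $\xi'=(P+B)^{-1}b\,g$. Therefore

$$(A\xi)_0=\hat\gamma(P)g,\qquad\operatorname{Re}\langle\xi,A\xi\rangle=\|\sigma_0g+\sigma^{\mathsf T}\xi'\|^2=\|\psi(P)g\|^2.\tag{16}$$

Realize the Markovian model on the same space with $A_{\rm M}=\eta e_0e_0^{\mathsf T}$. Then $u_{\rm M}^*$ does not depend on the auxiliary variables, and Eq. 13 becomes

$$\Gamma-\Gamma_{\rm M}=-\langle g_{\rm M}^*,(\hat\gamma(P)-\eta)g\rangle.$$

By Eqs. 12 and 16,

$$\eta\|g_{\rm M}^*\|^2\le\operatorname{Re}\Gamma_{\rm M},\qquad\|\psi(P)g\|^2\le\operatorname{Re}\Gamma.$$

Since $d$ is finite, $\operatorname{Re}\hat\gamma$ is bounded away from zero, so $1/\psi$ is bounded in the right half-plane. Write $\hat\gamma-\eta=r\psi$. Eq. 4 gives $\|r\|\le2\sqrt\eta\sinh(d/2)$. Von Neumann's inequality and the Cauchy–Schwarz inequality now prove Eq. 5, and we let $\epsilon\to0$.

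**General kernels.** Eq. 4 is equivalent to $\sup|S|=\tanh(d/2)$, where $S=(\hat\gamma-\eta)/(\hat\gamma+\eta)$. Expand $S$ in powers of $(1-p)/(1+p)$. Its Fejér means are real rational functions that obey the same bound and converge to $S$. They define rational kernels $\hat\gamma_n\to\hat\gamma$ for which Eq. 5 holds.

Each $Y_n$, and $Y$, has positive real part and behaves as $1/p$ for large real $p$. It is therefore the Stieltjes transform of a probability measure. Pointwise convergence of these transforms implies $\check Y_n\to\check Y$ locally uniformly. The Gaussian processes $v_0$ then converge in law in $L^2$ on bounded intervals. Grönwall's inequality applied to Eq. 7 gives convergence of the ISF, and Eq. 5 passes to the limit.

**Nonlinear friction.** Take $y=v$, $c=1$ and $A=\alpha(x,v)$. Eqs. 12 and 13 are unchanged, so

$$\Gamma-\Gamma_{\rm M}=-\langle g_{\rm M}^*,(\alpha-\eta)g\rangle,\qquad\|\sqrt\alpha\,g\|^2\le\operatorname{Re}\Gamma.$$

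The pointwise bound $|\alpha-\eta|\le2\sinh(d/2)\sqrt{\alpha\eta}$ gives Eq. 5.

**Consequences.** For positive numbers, $|a-a'|\le2\sinh(d/2)\sqrt{aa'}$ is equivalent to $|\ln(a/a')|\le d$. This gives the bounds on the rates and on $D$. Eq. 5 remains true when $s$ is added to both rates, and again when both sums are inverted. This gives the bound on the line shape.

**Optimality.** Take $U=\omega^2(1-\cos x)$. As $\Delta K\to0$, $\Gamma/\Delta K^2$ tends to the Laplace transform of the velocity autocorrelation function. As $T\to0$, the variable $x/\sqrt T$ converges to the harmonic process. Hence

$$\frac{\Gamma}{T\Delta K^2}\to\frac1{s+\omega^2/s+\hat\gamma(s)}.$$

Let $s\to i\omega$. The ratio $|\Gamma-\Gamma_{\rm M}|/\sqrt{\operatorname{Re}\Gamma\operatorname{Re}\Gamma_{\rm M}}$ tends to the quotient in Eq. 4 at $p=i\omega$, for almost every $\omega$. The bounded analytic function $S$ has supremum equal to its essential supremum on the axis, so the constant cannot be lowered. ∎

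## 3. Proof of Theorem 2

Fix a real $s\in(0,1)$, and put $\eta_e=0$ in cases (b) and (c). In this section, $\psi$ is the spectral factor of $\hat\gamma'=\hat\gamma-\eta_e$.

**Interpolation.** For $0<\theta<1$, let

$$Z_\theta=(1-\theta)Z_{\rm M}+\theta Z=m_\theta p+\eta_\theta+\theta\hat\gamma',$$

where $m_\theta=(1-\theta)\mu+\theta$ and $\eta_\theta=(1-\theta)\eta+\theta\eta_e$. A Schur complement shows that $Y=1/Z_\theta$ is realized by

$$c=Ve_0,\qquad A=V\big(\theta A[\hat\gamma']+\eta_\theta e_0e_0^{\mathsf T}\big)V,\qquad V=\operatorname{diag}(m_\theta^{-1/2},\theta^{-1/2},\dots,\theta^{-1/2}).$$

These matrices extend continuously to both endpoints. The calculation of Eq. 16, applied to $V\xi$, gives

$$\eta_\theta\|g\|^2+\theta\|\psi(P)g\|^2\le\operatorname{Re}\Gamma,\qquad\eta_\theta\|g^*\|^2\le\operatorname{Re}\Gamma.\tag{17}$$

With a dot denoting $d/d\theta$, Eq. 13 gives

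$$\dot\Gamma=\langle h^*,\dot c^{\mathsf T}\xi\rangle-\langle\dot c^{\mathsf T}\xi^*,h\rangle+\langle\xi^*,\dot A\xi\rangle.$$

Substitute $\xi=(P+A)^{-1}ch$ and $\xi^*=-(P^\dagger+A^{\mathsf T})^{-1}ch^*$. The three terms combine into

$$\dot\Gamma=\langle h^*,\dot Y(P)h\rangle,\qquad\dot Y=-Y^2(Z-Z_{\rm M}).\tag{18}$$

**Control of high frequencies.** Below, $C$ is independent of $\theta$, $s$, $\epsilon$ and of $\Delta K$ in bounded sets. Eq. 12 gives

$$|\Gamma|\le\sqrt T|\Delta K|(\|g\|+\epsilon\|h\|),\qquad\epsilon\|h\|^2\le\operatorname{Re}\Gamma.$$

Inserting these in Eq. 15 yields

$$\|Ph\|\le(\kappa+T|\Delta K|^2)\,G,\qquad G=\|g\|+\rho,\qquad\rho=C\big(s|\Delta K|+\sqrt{\epsilon\operatorname{Re}\Gamma}\big).$$

On the imaginary axis $|pY|\le1/m_*$, because $\operatorname{Im}Z_\theta(i\omega)/\omega\ge m_*$. Since $P^2g=[PY(P)]Ph$, Eq. 10 gives

$$\|P^2g\|\le\nu^2G,\qquad\|Pg\|\le\sqrt2\,\nu G.\tag{19}$$

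The same holds for $P^\dagger$ and $g^*$, with $G^*=\|g^*\|+\rho$.

Now insert $Z-Z_{\rm M}=\sum p^kr_k$ into Eq. 18. In each term, let at most two powers of $P$ act on $g$ and move the rest onto $g^*$. This is justified by inserting the contraction $(1+\delta P)^{-2}$ and letting $\delta\to0$. We obtain

$$|\dot\Gamma|\le\Sigma\,GG^*.\tag{20}$$

**The three cases.** Put $\tilde\Gamma=(\sqrt{\operatorname{Re}\Gamma}+C\rho)^2$. In each case we show that $|\dot\Gamma|\le e(\theta)\tilde\Gamma$, where $\int_0^1e\,d\theta$ is the stated bound.

(a) Eq. 17 gives $GG^*\le\tilde\Gamma/\eta_\theta$, so $e=\Sigma/\eta_\theta$.

(b) Von Neumann's inequality and Eq. 19 give

$$\|\psi(P)g\|\ge\sqrt\eta\,(\|g\|-\tau_c\|Pg\|),\qquad\text{so}\qquad\|\psi(P)g\|\ge\sqrt\eta\,(\beta G-\rho).$$

Eq. 17 and the triangle inequality then yield

$$\eta(1-\theta+\theta\beta^2)G^2\le\tilde\Gamma,\qquad\eta(1-\theta)G^{*2}\le\tilde\Gamma.\tag{21}$$

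Since $1-\theta+\theta\beta^2\ge\beta^2$, we may take $e=\Sigma/(\beta\eta\sqrt{1-\theta})$.

(c) Here $\psi=\sqrt\eta/(1+p\tau)$ and $Z-Z_{\rm M}=\sqrt\eta\,\tau^2p^2\psi$. Transposing $A$ only changes the sign of the auxiliary variable, so the first inequality of Eq. 17 also holds for starred quantities. Since $\|\psi(P^\dagger)g^*\|^2\le\eta\|g^*\|^2$, it follows that $\|\psi(P^\dagger)g^*\|^2\le\operatorname{Re}\Gamma$. Eqs. 18, 19 and 21, the last of which also holds for $\beta=0$, give

$$|\dot\Gamma|\le\sqrt\eta\,\tau^2\|\psi(P^\dagger)g^*\|\,\|P^2g\|\le\frac{(\nu\tau)^2\,\tilde\Gamma}{\sqrt{1-\theta+\theta\beta^2}}.$$

The coefficient of $\tilde\Gamma$ integrates to $2(\nu\tau)^2/(1+\beta)$.

**Limits.** The Cauchy–Schwarz inequality gives

$$\tilde\Gamma\le(1+s)(1+C\sqrt\epsilon)^2\big(\operatorname{Re}\Gamma+Cs|\Delta K|^2\big).$$

Integrating over $\theta$ and letting $\epsilon\to0$, we find

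$$\left|\ln\frac{\Gamma+Cs|\Delta K|^2}{\Gamma_{\rm M}+Cs|\Delta K|^2}\right|\le(1+s)\int_0^1e\,d\theta.$$

Letting $s\to0$ proves the result for rates. Dividing by $|\Delta K|^2$ and first letting $\Delta K\to0$ proves it for $D$.

Finally, a rescaling of time shows that the Markovian model $(\mu,\eta)$ has $\mu^{-1/2}$ times the rates and diffusion coefficient of the model $(1,\eta/\sqrt\mu)$. By Theorem 1, the latter agree with those of $(1,\eta)$ to within $\frac12|\ln\mu|$. The total cost is at most $|\ln\mu|$. ∎

## 4. Proof of Theorem 3

Choose units with $U=1-\cos x$, so that $\omega_0=1$ and $E_a=2$. Let $H=v^2/2+U$ and $\mathcal L=v\partial_x-U'\partial_v$. Call the coupling constant $\eta\le1$ in all three models. The generators are

$$L=\mathcal L+\eta(T\partial_v-v)\,a\,\partial_v,\qquad a=1\ \text{ or }\ a=v^2+2T,$$

$$L=\mathcal L+\sqrt{\eta/\tau}\,(z\partial_v-v\partial_z)+\tau^{-1}(T\partial_z-z)\partial_z.$$

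For the first two, set $\tau=0$ and replace $z^2$ by $T$ in the formulas below. We take $f=e^{ix/2}$, so functions are antiperiodic over the cell $|x|<\pi$. Constants in Steps 1–3 may depend on $T$ and $\tau$.

**Step 1: $\|L^{-1}\|\le C/\eta$.** For exponential memory, [6] proves $\|L^{-1}\|\le C\max(\eta,1/\eta,\tau^2/\eta)$ on mean-zero functions, for any smooth periodic potential. We apply this on the doubled cell.

For the other models we argue as in [21]. Take a test function $u$ with velocity average $\bar u(x)$, and put $\mathcal E=T\langle a|\partial_vu|^2\rangle$. Then $\eta\mathcal E\le\|u\|\|Lu\|$, and the Gaussian Poincaré inequality gives $\|u-\bar u\|^2\le C\mathcal E$.

The equation $T\varphi'-U'\varphi=\bar u$ has a unique antiperiodic solution, with $\|\varphi\|_{H^1}\le C\|\bar u\|$. Since $\mathcal L(v\varphi)=\bar u+(v^2-T)\varphi'$,

$$\|\bar u\|^2=-\langle v\varphi,Lu\rangle-\langle(v^2-T)\varphi',u-\bar u\rangle-\eta T\langle\varphi,a\,\partial_vu\rangle.$$

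Hence $\|u\|\le C(\|Lu\|+\sqrt{\mathcal E})$, which implies $\eta\|u\|\le C\|Lu\|$. The same argument applies to $L^\dagger$, so $L$ is invertible with the stated bound.

**Step 2: the limiting equation.** Let $-Lu=f$, so that $1/\Gamma=\langle f,u\rangle$. By Step 1, $w=\eta u$ has weak limit points $w_0$ as $\eta\to0$. In the memory model, dissipation gives $\|\partial_zw\|^2\le C\eta$. Thus in every model $w_0$ is independent of $z$ and satisfies $\mathcal Lw_0=0$. It is a function of the energy $E$ inside the well, and antiperiodicity forces it to vanish for $E>2$.

Let $F(H)$ be smooth and supported in $H<2$. Put

$$\chi=a\,\partial_vF\quad\text{or}\quad\chi=(1+\tau\mathcal L)^{-1}\partial_vF,\qquad\tilde F=F-\sqrt{\eta\tau}\,z\chi.$$

The function $\chi$ is smooth, because derivatives of the flow grow only polynomially on compact subsets of the well. Direct calculation gives

$$L^\dagger\tilde F=\eta\,(z^2\partial_v-v)\chi.\tag{22}$$

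The average of $(z^2\partial_v-v)\chi$ over $z$ and over an orbit of period $\mathcal T(E)$ is

$$\mathcal AF=\frac{Te^{E/T}}{\mathcal T}\big(e^{-E/T}\Lambda F'\big)',$$

where

$$\Lambda(E)=\oint av^2\,dt\quad\text{or}\quad\Lambda(E)=\oint v\,(1+\tau\mathcal L)^{-1}v\,dt.$$

In each case $\Lambda>0$ for $E>0$. Pairing Eq. 22 with $u$ and taking the limit gives $\langle F,f\rangle=-\langle\mathcal AF,w_0\rangle$. Since $F'$ is an arbitrary test function on $(0,2)$,

$$-Te^{-E/T}\Lambda w_0'=\Phi(E),\qquad\Phi(E)=\int_0^Ee^{-E'/T}\oint\cos(x/2)\,dt\,dE'.\tag{23}$$

In particular, $w_0'$ is bounded on $(0,2)$.

**Step 3: the boundary condition.** For smooth $J(x,v)$ compactly supported inside the cell,

$$|\langle(v-T\partial_v)J,w_0\rangle|\le C\|(1+\tau\mathcal L)J\|.\tag{24}$$

For $\tau=0$, this follows from the dissipation bound $\|\partial_vw\|\le C$. For $\tau>0$, pairing $-Lu=f$ with $zJ$ gives

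$$\langle(v-z^2\partial_v)J,w\rangle=T\sqrt{\eta/\tau}\,\langle(1+\tau\mathcal L)J,\partial_zu\rangle,$$

and $\|\partial_zu\|^2\le C/\eta$.

Take $J=v\,j(x)\,j((H-2)/\delta)$, where $j\ge0$ is a bump supported in $(-1,1)$ with $j(0)=1$. The operator $\mathcal L$ annihilates the last factor, so the right side of Eq. 24 is $O(\sqrt\delta)$. The left side tends to a positive multiple of the jump $|w_0(2^-)|$. Hence $w_0(2^-)=0$, and the limit point is unique. Integration by parts gives

$$\lim_{\eta\to0}\frac\eta\Gamma=\frac1{T\mathcal Z}\int_0^2\frac{\Phi(E)^2e^{E/T}}{\Lambda(E)}\,dE,\tag{25}$$

where $\mathcal Z$ is the partition function of one cell.

**Step 4: low temperature.** The positive increasing function $\Phi$ is the same in all models, and the integral in Eq. 25 concentrates at $E=2$ as $T\to0$. Ratios of $\Gamma/\eta$ therefore tend to ratios of $\Lambda(2^-)$.

The limiting orbit consists of two passages with $|v|=2\operatorname{sech}t$, and

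$$\int_{-\infty}^\infty\operatorname{sech}t\,\operatorname{sech}(t-t')\,dt=\frac{2t'}{\sinh t'}.$$

By dominated convergence, $\Lambda(2^-)$ equals $16$ for the Markovian model and $16I_b$ for exponential memory. For cubic friction it equals $128/3+32T$. This proves the first limit in Eq. 6, and shows that the cubic-to-Markovian ratio of $\Gamma/\eta$ tends to $8/3$.

**Step 5: energy exchange.** We now use periodic functions, and constants are independent of small $T$. In the linear models, let $F=H-T$ for $H<1$, cut off smoothly at $H=3/2$. Near $E=0$, both $\mathcal T$ and $\Lambda$ are smooth, with

$$\mathcal T=2\pi+O(E),\qquad\Lambda=\frac{2\pi E}{1+\tau^2}+O(E^2).$$

Consequently,

$$\|F\|\sim T,\qquad\|F-(H-\langle H\rangle)\|=O(T^2),\qquad\Big\|\mathcal AF+\frac F{1+\tau^2}\Big\|=O(T^2).$$

Let $L_0$ be the generator at $\eta=0$. The function $(z^2\partial_v-v)\chi-\mathcal AF$ is orthogonal to $\ker L_0$. It can therefore be approximated to within $T^2$ by $-L_0^\dagger F_2$, for some test function $F_2$ independent of $\eta$. By Eq. 22, $F_\eta=\tilde F+\eta F_2$ satisfies

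$$\limsup_{\eta\to0}\ \Big\|\eta^{-1}L^\dagger F_\eta+\frac{F_\eta}{1+\tau^2}\Big\|=O(T^2).$$

Duhamel's formula shows that, as $\eta\to0$, the normalized energy autocorrelation at time $t/\eta$ differs from $e^{-t/(1+\tau^2)}$ by $O(T)$, uniformly for bounded $t$. Hence $\eta\phi\to1+\tau^2$ in the iterated limit. This proves the second limit in Eq. 6.

For cubic friction, $LH=\eta(2T^2+Tv^2-v^4)$. Thus $\|LH\|\le C\eta T^2$, while $\|H-\langle H\rangle\|\sim T$. The normalized energy autocorrelation is at least $1-C\eta Tt$, so $\eta\phi$ is bounded below by a positive multiple of $1/T$. Together with Step 4 and $\eta\phi_{\rm M}\to1$, this proves the last assertion. ∎
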